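\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary*}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}

\title{Almost collinear points and the occupancy of thin tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k$, in all sufficiently large dimensions $d$, any $n$ points of the unit cube include $k$ points within distance $o(n^{-1/(d-1)})$ of a line. In these dimensions this solves the $k$-point version of the Motzkin--Schmidt problem and answers Carbery's question on tube occupancy.
\end{abstract}

\section{Introduction}

\paragraph{Almost collinear points.}
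Let $d\geq2$ and $k\geq3$. Denote by $w_{d,k}(n)$ the infimum of all $w$ such that among any $n$ points of $[0,1]^d$ some $k$ lie within distance $w$ of a line. Distances are always measured in the sup-norm $|\cdot|$. Cutting the cube into equal parallel columns, we get
\begin{equation}\label{eq:trivial}
  w_{d,k}(n)\ll n^{-1/(d-1)}.
\end{equation}
The problem of Motzkin and Schmidt asks whether for $d=2$, $k=3$ this can be improved to $o(1/n)$. Beck \cite{beck} obtained such an improvement for points that are evenly spread over the square. The second moment method used in questions of this kind goes back to Roth's work \cite{roth} on Heilbronn's problem (see also \cite{cpz}). It finds a third point near the line through two close ones. For $k\geq4$ we know of no earlier improvement of the order in \eqref{eq:trivial}, in any dimension.

\paragraph{Tube occupancy.}
The same question arises in harmonic analysis. Call the $1$-neighbourhood of a line a \emph{tube}. Let $A_d(N,k)$ be the largest size of a subset of $\Z^d\cap[0,N]^d$ with at most $k$ points in each tube. Carbery \cite{carbery} studied this quantity, with unit cubes in place of integer points, in connection with weighted estimates for the Fourier extension operator. For fixed $k$, a random construction and the pigeonhole principle give
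\begin{equation}\label{eq:carbery}
  N^{(d-1)(1-1/k)}\ll A_d(N,k)\ll N^{d-1}.
\end{equation}
His question is whether the upper bound gives the true order.

Our aim is to show that the upper bounds in \eqref{eq:trivial} and \eqref{eq:carbery} are not sharp once $d$ is large in terms of $k$. We assume nothing about the distribution of the points.

\section{Statement of the main result}

\begin{theorem}\label{t:main}
Let $k\geq3$ and $d\geq(k^2+1)\lceil\log_2k\rceil$. Then
\[
  w_{d,k}(n)=o\big(n^{-1/(d-1)}\big)\qquad\text{as }n\to\infty.
\]
\end{theorem}

Rescaling the cube, we obtain the following.

\begin{corollary*}
For the same $k$ and $d$ we have $A_d(N,k-1)=o(N^{d-1})$.
\end{corollary*}

Smaller dimensions, and the plane in particular, are not covered. The proof gives no rate of decay.

We shall examine the points of a hypothetical counterexample near a random line. Their positions along the line may involve many incomparable scales. We bring each scale to unit size by an affine map, after which the picture becomes invariant under shears. Each of the next three propositions deals with one possible shape of this picture.

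\section{Auxiliary statements}

We put $m=d-1$ and $Q_r=[-r,r]^m$, and we write $|Q_r|$ for the volume of $Q_r$.

\begin{proposition}\label{p:sumset}
Let $c,\tau\geq1$ be integers with $\tau(c+1)\leq d$. Let $Y_j\subset\Z^d\cap[-r_j,r_j]^d$ and $\#Y_j\geq r_j^{d-c}$ for $j=1,\ldots,\tau$. If $r_1$ is large enough, and each $r_{j+1}$ is large enough in terms of $r_j$, then $Y_1+\ldots+Y_\tau$ contains $2^\tau$ points within distance $\tau$ of a line.
\end{proposition}

\begin{proof}
We construct $X_j\subset Y_j$ with $\#X_j\geq r_j^{e_j}$, where $e_j=d+1-j(c+1)\geq1$. Take $X_1=Y_1$. Given $X_j$, put $B=8r_j+1$, take the largest $n$ with $B^{n+1}\leq r_{j+1}$, and consider
\[
  D=BX_j+B^2X_j+\ldots+B^nX_j\subset[-r_{j+1},r_{j+1}]^d.
\]
Let $v$ be the difference of two such sums with different digits, and let $i$ be the highest place where the digits differ. Then
\begin{equation}\label{eq:digits}
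  |B^{-i}v-v'|\leq1/4\quad\text{for some nonzero }v'\in X_j-X_j,\qquad |v|>4r_j.
\end{equation}
In particular, $\#D=(\#X_j)^n\geq r_{j+1}^{e_j-1/2}$. Some translate of $D$ meets $Y_{j+1}$ in at least $\#D\cdot\#Y_{j+1}/(5r_{j+1})^d\geq r_{j+1}^{e_{j+1}}$ points. These points form $X_{j+1}$.

Choose a nonzero $v_\tau\in X_\tau-X_\tau$, and then $v_{\tau-1},\ldots,v_1$ successively by \eqref{eq:digits}. By descending induction, each $v_j$ is within distance $1$ of the line $\R v_\tau$. Moreover, $|v_{j+1}|>|v_1|+\ldots+|v_j|$. So the $2^\tau$ subset sums of the $v_j$ are distinct, and they lie within distance $\tau$ of this line. A translate of this set is contained in $Y_1+\ldots+Y_\tau$.
\end{proof}

The next statement is a weighted form of the strict Hausdorff--Young inequality, which goes back to Fournier \cite{fournier}. We write $\mathbf M$ for the mean value over $t\in\R$ and put $\kappa=1-10^{-4}$.

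\begin{proposition}\label{p:fourth}
Let $x_1,\ldots,x_n$ be distinct reals and let $\omega_1\geq\ldots\geq\omega_n>0$. Then for all complex $\alpha_1,\ldots,\alpha_n$
\[
  \mathbf M\Big|\sum_j\alpha_je^{itx_j}\Big|^4\leq\Big(\omega_1+\kappa\sum_{j>1}\omega_j\Big)^2\sum_j\frac{|\alpha_j|^4}{\omega_j^2}.
\]
\end{proposition}

\begin{proof}
Assume $\sum\omega_j=1$ and put $\sigma=1-\omega_1$. The left side is at most the sum of $|\alpha_{j_1}\alpha_{j_2}\alpha_{j_3}\alpha_{j_4}|$ over $x_{j_1}+x_{j_2}=x_{j_3}+x_{j_4}$. Each term is the geometric mean of $|\alpha_{j_1}|^4\omega_{j_1}^{-2}(\omega_{j_2}\omega_{j_3}\omega_{j_4})^{2/3}$ and the three similar expressions. Hence the left side is at most
\begin{equation}\label{eq:T}
  \sum_j\frac{|\alpha_j|^4}{\omega_j^2}T_j,\qquad T_j=\sum_{u,v}\big(\pi(u)\pi(v)\pi(u+v)\big)^{2/3},
\end{equation}
where, for a given $j$, the measure $\pi$ has mass $\omega_l$ at $x_l-x_j$.

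Consider the probability measures $A=\pi(u)\pi(v)$, $B=\pi(u)\pi(u+v)$, $C=\pi(v)\pi(u+v)$ on pairs $(u,v)$. By H\"older's inequality,
\[
  T_j=\sum(ABC)^{1/3}\leq\Big(\sum\sqrt{AB}\Big)^{2/3}\leq1.
\]
By the Cauchy--Schwarz inequality, $\sum|A-B|\leq\eta$, where $\eta=2(1-T_j^3)^{1/2}$. Comparing the laws of $u+v$ under $A$ and $B$, we get $|\hat\pi^2-\hat\pi|\leq\eta$ on $\R$. If $\eta<1/4$, then $|\hat\pi|$ never equals $1/2$. By continuity $|\hat\pi|>1/2$, and so $|\hat\pi-1|\leq2\eta$. As $\mathbf M\hat\pi=\omega_j$, this gives $\sigma\leq2\eta$. Thus $\eta\geq\sigma/4$ in all cases, whence $T_j\leq(1-\sigma^2/384)^2$. This suffices for $\sigma\geq1/16$.

Let $0<\sigma<1/16$. We may assume $x_1=0$ and write our sum as $\alpha_1+g$ with $\mathbf Mg=0$. Put $a=|\alpha_1|$ and $b^4=\mathbf M|g|^4$. Then
\[
  \mathbf M|\alpha_1+g|^4\leq a^4+6a^2b^2+4ab^3+b^4\leq(a^2+4b^2)^2\leq(\omega_1^2+16\sigma^2)\Big(\frac{a^4}{\omega_1^2}+\frac{b^4}{\sigma^2}\Big).
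\]
Here $\omega_1^2+16\sigma^2\leq(\omega_1+\kappa\sigma)^2$. Finally, \eqref{eq:T} applied to $g$ gives $b^4\leq\sigma^2\sum_{j>1}|\alpha_j|^4\omega_j^{-2}$.
\end{proof}

In the last statement we iterate the second moment argument. The form of the second moment is that found by Davidson \cite{davidson} for line processes. From now on
\[
  s=m+2-k^2.
\]

\begin{proposition}\label{p:process}
Let $k\geq3$, let $I$ be a bounded interval, and let $\Xi$ be a random multiset of points $(x,h)\in I\times\R^m$. Suppose that its law is invariant under all maps $(x,h)\mapsto(x,h+ax+b)$. Suppose also that, for some constant $K$, almost surely
\begin{enumerate}
\item[(i)] fewer than $k$ points of $\Xi$ have $|h|\leq1$;
\item[(ii)] for all $(x,h)\in\Xi$ and $r\geq1$, at most $Kr^s$ points $(x,h')\in\Xi$ have $|h'-h|\leq r$.
\end{enumerate}
Then $\Xi$ is almost surely empty.
\end{proposition}

\begin{proof}
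Suppose not. We may assume that the law is ergodic for the given group. The intensity of $\Xi$ is $\mu\otimes dh$ with $\mu$ finite and nonzero. For $J\subset I$ the limit of $\#(\Xi\cap(J\times Q_R))/|Q_R|$ is invariant under the whole group, so it equals $\mu(J)$.

For $x\neq x'$ the group acts on the pair $(h,h')$ by arbitrary translations. Hence the second moment measure has the form $\mu_2(dx,dx')\,dh\,dh'$ on the set $x\neq x'$. By (ii), pairs with $x=x'$ are negligible in large windows. Counting pairs in $Q_R$ therefore gives $\mu_2=\mu\otimes\mu$. Thus $\mu$ has no atoms, and for bounded $f$ with bounded support
\begin{equation}\label{eq:variance}
  \operatorname{Var}\sum_{p\in\Xi}f(p)=\E\sum_{x_p=x_q}f(p)f(q).
\end{equation}

Take a large integer $M$. The implied constants below do not depend on it. Put $I_k=I$. Given $I_j$ with $j\geq2$, cut it into $2M+3$ intervals of equal $\mu$-measure. Let $I_{j-1}$ be the shortest of the $2M+1$ inner ones. One of the two outer intervals is at distance at least $M|I_{j-1}|$ from $I_{j-1}$. Call it $J_j$. Finally, put $J_1=I_1$. The $J_j$ are disjoint, and
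\begin{equation}\label{eq:product}
  \mu(J_1)\cdots\mu(J_k)\asymp M^{-(k-1)(k+2)/2},\qquad (k-1)(k+2)/2<k^2-2=m-s.
\end{equation}

Let $E_j$ be the event that over each of $J_1,\ldots,J_j$ there is a point with $|h|\leq j/k$. We claim that $\Prob(E_j)\gg\mu(J_1)\cdots\mu(J_j)$. For $j=1$ this follows from (i).

Suppose the claim holds for some $j<k$, and fix $x_0\in I_j$. Let $W$ be the average, over $|a|\leq1/(k|I_j|)$, of the number of points with
\[
  x\in J_{j+1},\qquad|h+a(x-x_0)|\leq1/k.
\]
These shears move the points over $I_j$ by at most $1/k$. Invariance and (i) give
\begin{equation}\label{eq:step}
  k\,\Prob(E_{j+1})\geq\E(W1_{E_j})\geq\Prob(E_j)\,\E W-\sqrt{\Prob(E_j)\operatorname{Var}W}.
\end{equation}
We have $\E W=(2/k)^m\mu(J_{j+1})$. Furthermore, $W=\sum f(p)$, where $f(x,\cdot)$ is at most $\lambda^{-m}$ and is supported in $Q_{\lambda/2}$, with $\lambda=|x-x_0|/|I_j|\geq M$. By \eqref{eq:variance} and (ii), $\operatorname{Var}W\leq KM^{s-m}\E W$. In view of \eqref{eq:product}, for large $M$ the last term in \eqref{eq:step} is at most half the preceding one. This proves the claim. But $\Prob(E_k)>0$ contradicts (i).
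\end{proof}

\section{Proof of Theorem \ref{t:main}}

Suppose the theorem is false. Dilate the counterexamples and round their coordinates. For arbitrarily large $N$ we obtain sets $P\subset\Z^d\cap[0,N]^d$ with $\#P\gg N^m$ such that
\begin{equation}\label{eq:H}
  \text{no $k$ points of $P$ lie within distance $k$ of a line.}
\end{equation}
We pass to an ultraproduct. Thus $N$ is now infinite, and $P$ is an internal set satisfying \eqref{eq:H}. It is \emph{large}, meaning that $\#P/N^m$ is not infinitesimal. Probabilities refer to Loeb measure \cite{loeb}. We reach a contradiction in seven steps.

\paragraph{Step 1. Thinning.}
We show that, after passing to a large internal subset, we may assume
\begin{equation}\label{eq:thin}
  \#\{q\in P:|q-p|\leq r\}\leq r^{d-k^2}
\end{equation}
for all $p\in P$ and all standard integers $r$ exceeding some standard $r_0$.

Suppose this is impossible, and let $P'\subset P$ be large. Then for arbitrarily large standard $r$ the points violating \eqref{eq:thin} in $P'$ form a large set. Otherwise, by overspill, we could delete the violating points for all standard $r>r_0$ at once and retain a large set. There are only finitely many patterns of radius $r$. So $P''+Y\subset P'$ for some large $P''\subset P'$ and some $Y\subset\Z^d\cap[-r,r]^d$ with $\#Y>r^{d-k^2}$.

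Repeat this $\tau=\lceil\log_2k\rceil$ times with rapidly growing radii, as in the proof of Hilbert's cube lemma. We find a translate of $Y_1+\ldots+Y_\tau$ in $P$. Proposition \ref{p:sumset} with $c=k^2$ now contradicts \eqref{eq:H}.

\paragraph{Step 2. A random section.}
Write $p=(x_p,y_p)$, where $y_p$ has $m$ coordinates. Choose a line $y=ax+b$ uniformly from the set $\Omega$ given by $a\in[0,1]^m$, $b\in[-2N,2N]^m$. Put $h_p=y_p-ax_p-b$ and
\[
  G=\{p\in P: h_p\text{ is finite}\}.
\]
For $p\in G$ we also write $h_p$ for its standard part and call it the \emph{height} of $p$. The heights form a stationary point process in $\R^m$ of positive intensity. By \eqref{eq:H}, every translate of $Q_1$ contains fewer than $k$ of them. The \emph{density} of a set $S\subset G$, if it exists, is
\[
  \rho(S)=\lim_{R\to\infty}\#\{p\in S:h_p\in Q_R\}/|Q_R|\leq k.
\]

Call $p,q\in G$ \emph{near} if $x_p-x_q$ is finite, and \emph{far} otherwise. Near points are at finite distance from each other. For fixed $p\neq q$ the slopes $a$ with $|h_q-h_p|\leq r$ have measure $O\big((r/|p-q|)^m\big)$. By \eqref{eq:thin}, the number of points $q$ near $p$ with $|h_q-h_p|\leq r$ therefore has mean $O(r^{s-1})$ for $r\geq1$. Summing over dyadic $r$, we see that almost surely every $p\in G$ satisfies
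\begin{equation}\label{eq:near}
  K_p=\sup_{r\geq1}\,r^{-s}\,\#\{q\text{ near }p:|h_q-h_p|\leq r\}<\infty.
\end{equation}
In particular, the points near a given point have density zero.

\paragraph{Step 3. Densities of intervals.}
For standard $r$, the expected number of pairs with $h_p,h_q\in Q_r$ and $|x_p-x_q|<R$ is a bounded increasing function of $R$. By saturation there is an infinite $R_0\leq N$ at which each of these functions is infinitely close to its limit along standard $R$. Then almost surely $|x_p-x_q|\geq R_0$ for all far $p,q\in G$. Define the \emph{rank} $u_p$ of $p\in G$ as the standard part of
\[
  \#\{q\in P:|h_q|\leq R_0,\ x_q\leq x_p\}/|Q_{R_0}|.
\]
It is monotone in $x_p$. By \eqref{eq:H}, it is unchanged by finite translations of the line.

We claim that far points almost surely have distinct ranks. Fix standard $r,\e>0$. Call a pair $p,q\in P$ with $x_q-x_p\geq R_0$ \emph{bad} if some line of $\Omega$ has $h_p,h_q\in Q_r$ and has at most $\e|Q_{R_0}|$ points with $|h|\leq R_0$, $x_p<x\leq x_q$. Consider any other line for which the heights $h'_p,h'_q$ of a bad pair lie in $Q_{R_0/3}$. Its slope lies in $[-1,2]^m$ and its intercept in $[-4N,4N]^m$. It has at most $\e|Q_{R_0}|$ points with $|h'|\leq R_0/3$, $x_p<x\leq x_q$. So one line arises in this way from $O(\e|Q_{R_0}|^2)$ bad pairs.

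The map $(a,b)\mapsto(h_p,h_q)$ has Jacobian $|x_p-x_q|^m$. Integrating over the lines, we get
\[
  \sum_{\text{bad pairs}}|x_p-x_q|^{-m}\ll\e N^m.
\]
Hence the expected number of bad pairs with heights in $Q_r$ is $O_r(\e)$. This proves the claim.

From now on we keep only the following data about $G$: the heights, the ranks, the order of the abscissas, the relation of nearness, and the standard parts of all ratios of differences of abscissas. This is a stationary random element of a standard Borel space, so it has an ergodic decomposition under translations. On an ergodic component, a stationary subset of $G$ is either empty or has positive density. Density is countably additive on such subsets.

On a component, let $\mu$ be the intensity measure of the ranks. It has no atoms, since points of equal rank are near. Call a subset of $G$ an \emph{interval} if it is convex with respect to the order of abscissas. By the ergodic theorem, the empirical distribution functions of the ranks converge. Their limit is continuous, so the convergence is uniform. Consequently, almost surely:
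\begin{enumerate}
\item[(a)] Every interval has a density, equal to the $\mu$-measure of the convex hull of its ranks. The limit defining the density is uniform over all intervals. Density is continuous along monotone sequences of intervals.
\item[(b)] An interval containing two far points has positive density.
\end{enumerate}
For (b), note that the numbers $u$ with $\mu([u,u'])=0$ for some $u'>u$ form a $\mu$-null set, so they do not occur as ranks.

\paragraph{Step 4. Nodes and tilts.}
For far $p,q\in G$ define the \emph{node}
\[
  [p,q]=\Big\{r\in G:\ \frac{x_r-x_p}{x_q-x_p}\text{ is finite}\Big\}.
\]
Let $\bar x_r$ be the standard part of this ratio. Another generating pair changes the coordinate $\bar x$ affinely. The level sets of $\bar x$ are the \emph{children} of the node. Two nodes are either disjoint or nested, and a strictly smaller node lies in one child of the larger. A child is \emph{trivial} if all its points are near each other.

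By (a) and (b), the densities of the subintervals of a node $V$ define a measure $\mu_V$ on the $\bar x$-axis, of total mass $\rho(V)>0$. Its atoms correspond to the nontrivial children.

A \emph{tilt} of $V$ replaces the heights by $h_r+a\bar x_r+b$, where $a,b\in\R^m$. It translates each child rigidly, and it does not change $\mu_V$. We have the following basic property.
\begin{enumerate}
\item[(c)] The measure $\E\sum_{p,q\text{ far}}\delta_{([p,q],p,q)}$ on nodes with two marked points, the ranks being forgotten, is invariant under tilts. Hence it is the product of Lebesgue measure in $(h_p,h_q)$ and a measure on the orbits of the tilts.
\end{enumerate}
Indeed, for fixed $p,q$ a tilt comes from a translation in the space of lines. This translation changes the heights of points with finite $(x_r-x_p)/(x_q-x_p)$ by finite amounts, so it preserves the set $[p,q]$. It changes the slope infinitesimally. So the line stays in $\Omega$ unless its slope is infinitely close to the boundary of $[0,1]^m$, which is a null event.

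For $\e>0$ let $\cV_\e$ be the set of nodes $V$ all of whose children have density at most $\rho(V)-\e$. Chains and disjoint families in $\cV_\e$ have at most $k/\e$ members, so $\#\cV_\e\leq(k/\e)^2$. For $V\in\cV_\e$ we normalise $\bar x$, in the increasing direction, by
\[
  \min\{x:\mu_V((-\infty,x])\geq\e/3\}=0,\qquad\max\{x:\mu_V([x,\infty))\geq\e/3\}=1.
\]
This is possible by the definition of $\cV_\e$, and the normalisation is unaffected by tilts.
\begin{enumerate}
\item[(d)] The finite measure $\nu_\e=\E\sum_{V\in\cV_\e}\delta_V$ is invariant under tilts.
\end{enumerate}
To see this, take the least integer $T\geq1$ for which $J=[-T,0]$ and $J'=[1,T]$ both have $\mu_V$-measure at least $\e/4$. Give the weight $\big(|Q_R|^2\mu_V(J)\mu_V(J')\big)^{-1}$ to each pair $p,q\in V$ over $J\times J'$ with heights in $Q_R$. Every such pair generates $V$. The total weight is bounded and tends to $1$ as $R\to\infty$, both before and after a fixed tilt. So (d) follows from (c) by dominated convergence.

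Now choose $V$ according to $\nu_\e$. Consider the points $(\bar x_p,h_p)$ of its trivial children with $|\bar x_p|\leq K$ and $K_p\leq K$. By (d), this process satisfies the hypotheses of Proposition \ref{p:process}, so it is empty. Since $K$ and $\e$ are arbitrary, \eqref{eq:near} gives the following, almost surely.
\begin{enumerate}
\item[(e)] If a node $V$ has a trivial child, then it has a child of density $\rho(V)$.
\end{enumerate}

\paragraph{Step 5. Blocks.}
For rational $\gamma>0$, call $p$ and $q$ equivalent if they are near, or if they are far and $\rho([p,q])\leq\gamma$. This is an equivalence relation. A class containing two far points is called a \emph{$\gamma$-block}. It is an increasing union of nodes, so its density lies in $(0,\gamma]$. If $G\neq\emptyset$, then $G$ itself is a $k$-block.

A $\gamma$-block that meets a node of density greater than $\gamma$ lies in one of its children. For a block $C$ and a point $q\notin C$ we may therefore write $[C,q]$ for $[p,q]$, $p\in C$. Blocks are labelled by $\gamma$ and the closed hull of their ranks. So on an ergodic component they form a countable family of stationary sets.

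Call a block \emph{atomic} if each of its points lies in a $\gamma$-block for every $\gamma$. For blocks $C'\subset C$ put
\[
  T(C',C)=\{q\in C\setminus C':\ q\text{ lies in a trivial child of }[C',q]\}.
\]
\begin{enumerate}
\item[(f)] If $C$ is not atomic, then $T(C',C)\neq\emptyset$ for some block $C'\subset C$.
\end{enumerate}
Indeed, let $q\in C$ lie in no $\gamma$-block. All nodes containing $q$ have density greater than $\gamma$. By (a), their intersection has positive density, so it contains a point far from $q$. Hence there is a smallest node $V$ containing $q$. We have $V\subset C$, and the child of $q$ in $V$ is trivial. By (e), $V$ has a child $V_0$ of density $\rho(V)$.

Choose far points $r,r'\in V_0$, each having a part of $V_0$ of positive density on both sides. No child of $[r,r']$ has density $\rho(V)$, since such a child would contain both points. So either $\rho([r,r'])<\rho(V)$, or by (e) the children of $[r,r']$ are nontrivial. In both cases $V_0$ contains a node of density less than $\rho(V)$, and therefore it contains a block $C'$. Then $[C',q]=V$ and $q\in T(C',C)$.

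\paragraph{Step 6. Atomic blocks have no eigenvalues.}
Fix an ergodic component. For a stationary set $S\subset G$ put
\[
  n_S(z)=\#\{p\in S:|h_p-z|\leq1/2\}.
\]
Choose an eigenfunction of modulus one for each eigenvalue $\xi\in\R^m$ of the translation action. Let $\alpha_S(\xi)$ be the corresponding coefficient of $n_S(0)-\rho(S)$, and put
\[
  U(S)=\sum_\xi|\alpha_S(\xi)|^4.
\]
By Wiener's theorem, $U(S)$ is the mean square of the autocorrelation of $n_S-\rho(S)$. So it can almost surely be read off the heights of $S$. We have $\alpha_S(0)=0$, $|\alpha_S(\xi)|\leq\rho(S)$ and $\sum|\alpha_S(\xi)|^2\leq k\rho(S)$. Therefore
\begin{equation}\label{eq:U}
  U(S)\leq k\rho(S)^3.
\end{equation}
We prove the following.
\begin{enumerate}
\item[(g)] Almost surely $U(C)=0$ for every atomic block $C$.
\end{enumerate}

Fix a rational $\gamma_0>0$ and let $n>1/\gamma_0$. Choose $\e_n>0$ so that the $(1/n)$-blocks of density less than $\e_n$ have expected total density at most $2^{-n}$. Call the other $(1/n)$-blocks \emph{leaves}. Call a node $V$ a \emph{vertex} if $1/n<\rho(V)\leq\gamma_0$ and at least two of its children contain leaves. All vertices belong to $\cV_{\e_n}$.

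Ordered by inclusion, the leaves and vertices form a finite forest. The immediate descendants $V_1,V_2,\ldots$ of a vertex $V$ correspond to its children that contain leaves. So they have distinct coordinates $\bar x_1,\bar x_2,\ldots$ in $V$. The roots correspond to the $\gamma_0$-blocks that contain leaves.

Let $S(V)$ be the union of the leaves in $V$. Define weights by $\omega(L)=\rho(L)$ for a leaf $L$, and by
\[
  \omega(V)=\omega(V_1)+\kappa\sum_{j>1}\omega(V_j)
\]
for a vertex, where $V_1$ is an immediate descendant of greatest weight. Put $\Phi(V)=U(S(V))/\omega(V)^2$, for leaves as well as vertices.

A tilt of a vertex $V$ with slope $a$ preserves the tree below $V$ and its weights. It replaces $U(S(V))$ by
\[
  \sum_{\xi\neq0}\Big|\sum_j\alpha_{S(V_j)}(\xi)\,e^{-i\bar x_j\langle\xi,a\rangle}\Big|^4.
\]
Average over $a\in Q_R$ and let $R\to\infty$. By (d) and Proposition \ref{p:fourth},
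\[
  \E\sum_{V\text{ vertex}}\Phi(V)\leq\E\sum_{V\text{ vertex}}\ \sum_j\Phi(V_j).
\]
Both sides are finite. Cancelling the common terms and using \eqref{eq:U}, we obtain
\begin{equation}\label{eq:telescope}
  \E\sum_{\text{roots}}\Phi\leq\E\sum_{\text{leaves}}\Phi\leq k^2.
\end{equation}

Let $C$ be a $\gamma$-block with $1/n<\gamma\leq\gamma_0$. Let $\omega_n(C)\leq\rho(C)$ be the weight of the largest vertex or leaf in $C$, or zero if there is none. For a fixed configuration, let $\theta\leq1$ be the supremum of $\limsup_n\omega_n(C)/\rho(C)$ over all $\gamma$-blocks with $\gamma\leq\gamma_0$.

Take $\gamma'<\gamma$ and $n>1/\gamma'$. Descend in $C$ along descendants of greatest weight. We enter one $\gamma'$-block, whose weight is at most $\gamma'$. Every other $\gamma'$-block is counted with a factor at most $\kappa$. So
\[
  \omega_n(C)\leq\gamma'+\kappa\sum_{\gamma'\text{-blocks }C'\subset C}\omega_n(C').
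\]
The terms are dominated by the summable numbers $\rho(C')$. Letting $n\to\infty$ and then $\gamma'\to0$, we get $\theta\leq\kappa\theta$. Thus $\omega_n(C)\to0$.

Finally, let $C$ be an atomic $\gamma_0$-block, and let $C_n$ be the union of its leaves. By \eqref{eq:telescope} and Fatou's lemma, $\liminf_nU(C_n)=0$ almost surely. Since $C$ is atomic, the choice of $\e_n$ gives $\rho(C\setminus C_n)\to0$. Now \eqref{eq:U} and the inequality $U(C)^{1/4}\leq U(C_n)^{1/4}+U(C\setminus C_n)^{1/4}$ prove (g).

\paragraph{Step 7. Adding points one at a time.}
For a block $C$, let $Z_j(C)$ be the set of $z\in\R^m$ such that at least $j$ points of $C$ have $|h_p-z|<1$. This set is open and stationary. If it is nonempty, it has positive Lebesgue density, which we also denote by $\rho$.

We show by induction on $j$ that almost surely $Z_j(C)\neq\emptyset$ for all blocks $C$. For $j=1$ this is clear. To pass to $j+1$, it suffices to find a block $C'\subset C$ and a point $q\in C\setminus C'$ whose height is within $1/2$ of a point of $Z=Z_j(C')$. We distinguish two cases.

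\emph{Case 1: $C$ is atomic.} For $\gamma<\rho(C)$ it contains two distinct $\gamma$-blocks $C'$ and $C''$, both atomic. They have distinct coordinates $\bar x',\bar x''$ in the node that they generate, and this node belongs to some $\cV_\e$.

Let $\varphi(v)$ be the mean value of $1_Z(z)\,n_{C''}(z-v)$ over $z\in\R^m$. By (g), $n_{C''}(0)-\rho(C'')$ is orthogonal to all eigenfunctions. By Wiener's theorem, $\varphi(v)-\rho(Z)\rho(C'')$ has mean square zero. So $\varphi$ vanishes only on a set of density zero.

A tilt with slope $a$ replaces $\varphi(0)$ by $\varphi\big((\bar x''-\bar x')a\big)$. It translates $C'$ and $C''$ rigidly, so the pairs of blocks under consideration can be enumerated in a way unaffected by tilts. Apply (d) to each pair and average over $a\in Q_R$, with $R\to\infty$. We find that $\varphi(0)>0$ almost surely. This gives the required point $q\in C''$.

\emph{Case 2: $C$ is not atomic.} By (f), the set $T=T(C',C)$ has positive density for some block $C'$. Put
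\[
  F_R=1_{Z\cap Q_R}-\frac{|Z\cap Q_R|}{|Q_R|}1_{Q_R},\qquad\Sigma_R=\sum_{q\in T}F_R(h_q).
\]
Fix $\gamma'<\gamma$ and $\e>0$. We estimate $\E\sum_{C'}\Sigma_R^2$, where $C'$ runs over the $\gamma'$-blocks of density at least $\e$, and $C$ is the $\gamma$-block containing $C'$. Expand the square as a sum over $q,q'\in T$.

First consider the terms with $[C',q]=[C',q']$. By (e), the child containing $C'$ carries all the density of this node. The rest of the node consists of two intervals of density zero. By the uniformity in (a), there are $o(|Q_R|^2)$ such terms. By bounded convergence the same holds in expectation.

Next consider the terms with $[C',q]\subsetneq[C',q']$. Let $p$ be the point of $C'$ with least $|h_p|$, ties being broken by a fixed rule. The tilts of $[p,q']$ that fix the child of $p$ leave unchanged $p$, $C'$, $F_R$, the condition $q'\in T$, and the sum of $F_R(h_q)$ over the relevant $q$. By (c), $h_{q'}$ is distributed according to Lebesgue measure, independently of all these data. Since $\int F_R=0$, these terms have total expectation zero.

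Thus $\Sigma_R/|Q_R|\to0$ in mean square. By the ergodic theorem, the set $\{q\in T:h_q\in Z\}$ has density $\rho(Z)\rho(T)>0$. This again gives the required point and completes the induction.

With positive probability $G$ is nonempty, and then $Z_k(G)\neq\emptyset$. This contradicts \eqref{eq:H} and finishes the proof of Theorem \ref{t:main}.

\section{On strengthening Theorem \ref{t:main}}

The gain in Theorem \ref{t:main} cannot be a large power of $n$. This is shown by the random construction behind \eqref{eq:carbery}. Choose $2n$ independent uniform points in the cube. If $k$ of them lie within distance $w$ of a line, then they lie within $O(w)$ of the line through the two most distant ones. For given $k$ points this has probability $O(w^{(d-1)(k-2)})$. Deleting one point from each such $k$-tuple, we get
\[
  w_{d,k}(n)\gg n^{-\frac1{d-1}\left(1+\frac1{k-2}\right)}.
\]

The lower bound on $d$ entered our proof only through Propositions \ref{p:sumset} and \ref{p:process}. In Proposition \ref{p:process} each new point makes the configuration rarer by a power of $M$, and the variance bound can compensate for at most $M^{m}$ in total. A different argument is therefore needed when $k$ is large compared with $d$. Two questions remain.

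\emph{Question 1:} Is there a dimension $d$ in which $w_{d,k}(n)=o(n^{-1/(d-1)})$ for every $k$? Does this hold for $d=2$, at least when $k=4$?

\emph{Question 2:} Under the hypotheses of Theorem \ref{t:main}, is there an $\e>0$ such that $w_{d,k}(n)\ll n^{-1/(d-1)-\e}$?

\end{document}
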